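\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{definition}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{THM}{Theorem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Germ}{Germ}
\DeclareMathOperator{\pt}{pt}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\begin{center}\Large\bfseries
An Easton-like theorem for uniform ultrafilters\\
on regular and singular cardinals
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bfseries Abstract\end{center}
\begin{quote}\small
Without the Axiom of Choice, an aleph need not carry a uniform ultrafilter. Hayut and Karagila showed that the class $\cU$ of alephs which do carry one can be prescribed at successors of regular cardinals, and asked what is possible at singular cardinals and their successors. We answer this for models in which, as in theirs, successor cardinals are regular and successors of singular cardinals are computed correctly by an inner model of $ZFC$. In such models $\cU$ obeys two rules. Conversely, starting from supercompact cardinals, we realize every pattern that obeys them, at all cardinals simultaneously, in a symmetric submodel of one fixed product of collapses. We also answer a question of Usuba: relative to $ZF$ alone, $\aleph_\omega$ can be a strong limit and the least infinite cardinal outside $\cU$.
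\end{quote}

\paragraph{Introduction.}
Shortly after the invention of forcing, Solomon Feferman constructed a model of $ZF$ in which all ultrafilters on $\omega$ are principal (\cite{Fef}). Andreas Blass later achieved this for all sets at once (\cite{Blass}). In $ZFC$, on the other hand, every infinite cardinal $\lambda$ carries a \emph{uniform} ultrafilter, that is, one whose members all have size $\lambda$. The possibilities in between are recorded by the \emph{spectrum of uniformity}
\[\cU:=\{\lambda\mid\lambda\text{ is an aleph which carries a uniform ultrafilter}\}.\]

Yair Hayut and Asaf Karagila introduced this class in \cite{HK}. From a proper class of strongly compact cardinals, they proved that its restriction to the successors of regular cardinals is arbitrary. In their models, no successor of a singular cardinal lies in $\cU$, and membership of singular cardinals is not prescribed. They asked what behavior is consistent at successors of singular cardinals, and posed several questions about the singular cardinals themselves.

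Toshimichi Usuba obtained a number of individual patterns in \cite{Usuba}. For example, $\aleph_{\omega+1}$ can be the least member of $\cU$, and $\aleph_\omega$ can be the least non-member. He also showed that there is an inner model with a measurable cardinal unless $\cU$ is an initial segment of the alephs. Further patterns are due to Bilinsky and Gitik (\cite{BG}). Usuba removes $\aleph_\omega$ from $\cU$ by adding $\aleph_\omega$ many subsets to smaller cardinals, and he asks whether $\aleph_\omega$ can be the least non-member while being a strong limit. Any global theorem has to deal with this point, since there is always a closed unbounded class of strong limit cardinals.

We work under the following hypothesis, which holds in the models of the Hayut--Karagila theorem:
\begin{itemize}
\item[$(\ast)$] Every successor cardinal is regular, and for every singular cardinal $\mu$ there is a sequence $(e_\eta\mid\eta<\mu^+)$ of injections $e_\eta:\eta\to\mu$.
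\end{itemize}
The second clause says that $\mu^+$ is computed correctly by some inner model of $ZFC$. Call a class $\mathcal A$ of alephs \emph{admissible} if it obeys these two rules:
\begin{itemize}
\item[(1)] If $\lambda\in\mathcal A$, then $\cf\lambda\in\mathcal A$.
\item[(2)] If $\mu$ is singular, $\mu\notin\mathcal A$ and $\mu^+\in\mathcal A$, then $\cf\mu\notin\mathcal A$, and there is $\nu<\mu$ such that $\mathcal A$ contains all regular cardinals in $(\nu,\mu)$ and all singular cardinals in $(\nu,\mu)$ whose cofinality is in $\mathcal A$.
\end{itemize}

We say that $\kappa$ is \emph{indestructible} if it is supercompact in every extension by $\kappa$-directed closed set forcing. An inaccessible limit of indestructible cardinals is obtained from an inaccessible limit of supercompact cardinals by iterating Laver's preparation (\cite{Laver}, \cite{Apter}).

\begin{THM}\leavevmode
\begin{itemize}
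\item[\upshape(a)] In $ZF+(\ast)$, the class $\cU$ is admissible.
\item[\upshape(b)] Let $V\vDash ZFC$, and let $\Omega$ be the least inaccessible limit of indestructible cardinals. There is a generic extension $V[G]$, in which $\Omega$ is the least weakly inaccessible cardinal, with the following property. Suppose that $\mathcal A\in V$ is a subset of $\Omega$ which is an admissible set of alephs in $V[G]$. Then there is a transitive model $N\subseteq V[G]$ of $ZF+(\ast)$ of height $\Omega$, with the same cardinals and cofinalities as $V[G]$ below $\Omega$, such that
\[\cU^N=\mathcal A.\]
All limit cardinals of $N$ are strong limits.
\end{itemize}
\end{THM}

Here $\lambda$ is a \emph{strong limit} if no $\mathcal P(\nu)$ with $\nu<\lambda$ maps onto $\lambda$. Thus, under $(\ast)$, rules (1) and (2) are all that can be said about successor cardinals and singular cardinals. For instance, $\cU$ can consist of $\aleph_0$, the singular cardinals of countable cofinality, and the successors of the latter. It can also consist of all alephs except the singular ones and their successors.

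Section 1 proves part (a), together with a lemma on indecomposable ultrafilters. Section 2 describes the forcing, which does not depend on $\mathcal A$. The pattern enters in section 3, through the choice of subgroups. In section 4 we analyze the sets of ordinals in the symmetric model, and in section 5 we compute its spectrum. Section 6 treats Usuba's questions and the limits of the theorem.

\section{Basic Facts about Uniform Ultrafilters.}

Cardinals are always well-ordered. For an ultrafilter $U$ and a function $g$ on its underlying set, let $g_*U:=\{X\mid g^{-1}[X]\in U\}$. We write $\forall^Ux$ for ``for $U$-almost all $x$''. The first lemma is taken from \cite{HK}.

\begin{lem}[$ZF$]\label{sum}
If $\lambda\in\cU$, then $\cf\lambda\in\cU$. Conversely, if $\lambda$ is singular, $\cf\lambda\in\cU$, and there is a sequence $(U_\tau\mid\tau\in T)$ of uniform ultrafilters on a cofinal set $T$ of cardinals below $\lambda$, then $\lambda\in\cU$.
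\end{lem}

\begin{proof}
Let $(\tau_i\mid i<\cf\lambda)$ be increasing and cofinal in $\lambda$. For the first claim, push an ultrafilter forward by $x\mapsto\min\{i\mid x<\tau_i\}$. For the second, take the $\tau_i$ in $T$, let $D$ be uniform on $\cf\lambda$, and form $\{X\subseteq\lambda\mid\forall^Di\ X\cap\tau_i\in U_{\tau_i}\}$.
\end{proof}

The next proposition is part (a) of the theorem. Its first case adapts an argument of Kunen and Prikry (\cite{KP}).

\begin{prop}[$ZF+(\ast)$]\label{necessary}
The class $\cU$ is admissible.
\end{prop}

\begin{proof}
Rule (1) is contained in Lemma \ref{sum}. For (2), let $\mu\notin\cU$ be singular, and let $U$ be a uniform ultrafilter on $\mu^+$. Put $\theta:=\cf\mu$, fix infinite cardinals $(\mu_i\mid i<\theta)$ increasing to $\mu$, and let
\[X_{\eta,i}:=\{\xi<\eta\mid e_\eta(\xi)<\mu_i\}.\]
We claim that there are a cardinal $\nu<\mu$, an unbounded set $B\subseteq\mu^+$ and a sequence $(Y_\xi\mid\xi\in B)$ of members of $U$ such that for every $\eta$,
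\[|\{\xi\in B\mid\eta\in Y_\xi\}|\leq\nu.\]

First suppose that $\theta\notin\cU$. For each $\xi$, the function $\eta\mapsto\min\{i\mid\xi\in X_{\eta,i}\}$, defined for $\eta>\xi$, is then bounded below $\theta$ on a set in $U$. So there is a least $i(\xi)$ with $\forall^U\eta\ \xi\in X_{\eta,i(\xi)}$. Since $\mu^+$ is regular, $i(\xi)$ has a constant value $i$ on an unbounded set $B$. Take $Y_\xi:=\{\eta\mid\xi\in X_{\eta,i}\}$ and $\nu:=\mu_i$.

Now suppose that $D$ is a uniform ultrafilter on $\theta$. Let $o(\xi,\eta,i):=\otp(X_{\eta,i}\cap\xi)$, an ordinal below $\mu_i^+<\mu$. Then
\[\{z\subseteq\mu\mid\forall^U\xi\ \forall^U\eta\ \forall^Di\ \ o(\xi,\eta,i)\in z\}\]
is an ultrafilter on $\mu$, so it has a member $z$ with $|z|<\mu$. Let
\[Y_\xi:=\{\eta>\xi\mid\forall^Di\ \ o(\xi,\eta,i)\in z\},\qquad B:=\{\xi\mid Y_\xi\in U\}\in U.\]
Fix $\eta$. For $\xi$ with $\eta\in Y_\xi$, take the least $i$ such that $\xi\in X_{\eta,i}$ and $o(\xi,\eta,i)\in z$. The pair $(i,o(\xi,\eta,i))\in\theta\times z$ determines $\xi$. So the claim holds with $\nu:=\max\{\theta,|z|\}$.

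Let $(\xi_j\mid j<\mu^+)$ enumerate $B$. For regular $\tau\in(\nu,\mu)$, put
\[g_\tau(\eta):=\sup\{j<\tau\mid\eta\in Y_{\xi_j}\}<\tau.\]
For $j<\tau$ we have $g_\tau\geq j$ on $Y_{\xi_j}$, so $(g_\tau)_*U$ is uniform on $\tau$. These ultrafilters have been defined simultaneously. By Lemma \ref{sum}, every singular $\lambda\in(\nu,\mu]$ with $\cf\lambda\in\cU$ belongs to $\cU$. For $\lambda=\mu$, this shows that $\cf\mu\notin\cU$.
\end{proof}

To remove a singular cardinal from the spectrum, we will need to understand indecomposable ultrafilters in models of choice. The first step of the following proof is Silver's construction of a finest partition (\cite{Silver}).

\begin{lem}[$ZFC$]\label{structure}
Let $\lambda$ be a singular strong limit cardinal, $\nu<\lambda$ an infinite cardinal, and $U$ a uniform ultrafilter on $\lambda$. Suppose that every function on $\lambda$ with fewer than $\lambda$ values takes fewer than $\nu$ values on some set in $U$. Then there are $B\in U$, a function $\varphi:\lambda\to\nu$, regular cardinals $t(\xi)<\lambda$ for $\xi<\nu$, and a function $g$ on $B$ with $g(x)<t(\varphi(x))$, such that
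\begin{itemize}
\item[\upshape(i)] $\{x\in B\mid g(x)\leq h(\varphi(x))\}\notin U$ for all $h\in\prod_{\xi<\nu}t(\xi)$,
\item[\upshape(ii)] $\{x\in B\mid t(\varphi(x))>\tau\}\in U$ for all $\tau<\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Call a function on $\lambda$ \emph{small} if it has fewer than $\lambda$ values. Say that $\psi$ \emph{determines} $\chi$ if for some $h$, we have $\chi=h\circ\psi$ on a set in $U$. By assumption, for every small function there is a function into $\nu$ such that each of the two determines the other.

We claim that some small function determines all small functions. Otherwise, choose $\chi_i:\lambda\to\nu$ recursively for $i<\nu$, such that $\chi_i$ is not determined by the small function $\psi_i(x):=(\chi_j(x)\mid j<i)$. The function $\psi_\nu$ is also small, so $|\psi_\nu[X]|<\nu$ for some $X\in U$. But every $i<\nu$ is the first place of difference of two members of $\psi_\nu[X]$, which is impossible. So fix $\varphi:\lambda\to\nu$ which determines all small functions, and let $D:=\varphi_*U$.

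For $B\in U$ let $s_B(\xi):=|B\cap\varphi^{-1}\{\xi\}|$. Write $B'\prec B$ if $\forall^D\xi\ s_{B'}(\xi)<s_B(\xi)$. We show that $U$ has a $\prec$-minimal member. If not, we construct a $\prec$-decreasing sequence $(B_i\mid i<(2^\nu)^+)$ as follows. At stage $i$, the function $x\mapsto\{j<i\mid x\in B_j\}$ is small, so it factors through $\varphi$ on some $B\in U$. For $j<i$ and every $\xi$ in the set $\varphi[B\cap B_j]\in D$, this gives $B\cap\varphi^{-1}\{\xi\}\subseteq B_j$. Hence any $B_i\prec B$ continues the sequence. Now color each pair $j<i$ by some $\xi<\nu$ with $s_{B_i}(\xi)<s_{B_j}(\xi)$. The Erd\H{o}s--Rado theorem yields an infinite decreasing sequence of cardinals, a contradiction.

Let $B$ be $\prec$-minimal. The finite fibres of $\varphi\uhr B$ have a union of size at most $\nu$, so we may assume that all nonempty fibres are infinite. Let $t(\xi):=\cf s_B(\xi)$ for these, and $t(\xi):=\omega$ otherwise. Write the fibre over $\xi$ as an increasing union of $t(\xi)$ sets of size less than $s_B(\xi)$, and let $g(x)$ be the index of the first of these sets that contains $x$. Then (i) holds by minimality. If (ii) failed, then $g$ would agree with a small function on a set in $U$. It would therefore have the form $h\circ\varphi$ on a set in $U$, contrary to (i).
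\end{proof}

\section{The forcing.}

Let $V$ and $\Omega$ be as in part (b). Our reference for forcing and symmetric extensions is \cite{Jech}. An ordinal is \emph{non-limit} if it is $0$ or a successor; the letter $\delta$ is reserved for nonzero limit ordinals. Define $(\kappa_\alpha\mid\alpha<\Omega)$ in $V$ by
\begin{itemize}
\item $\kappa_0:=\omega$,
\item $\kappa_{\alpha+1}$ is the least indestructible cardinal above $\kappa_\alpha$, if $\alpha$ is non-limit,
\item $\kappa_\delta:=\sup_{\alpha<\delta}\kappa_\alpha$ and $\kappa_{\delta+1}:=\kappa_\delta^+$.
\end{itemize}
This sequence is cofinal in $\Omega$. Each $\kappa_\delta$ is a strong limit, and it is singular by the minimality of $\Omega$.

Let $I_\alpha:=[\kappa_\alpha,\kappa_{\alpha+1})$ for non-limit $\alpha$, and $I_\delta:=\emptyset$. Put
\[C_{\beta,\alpha}:=\bigcup_{\beta\leq\varepsilon<\alpha}I_\varepsilon,\qquad C:=C_{0,\Omega}.\]
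Note that $C$ contains every infinite regular cardinal below $\Omega$. For $S\subseteq C$, the \emph{points} of $S$ are the members of $\pt(S):=\{(\gamma,\xi)\mid\gamma\in S,\ \xi<\gamma\}$.

\begin{definition}
The conditions of $\PP$ are the functions $p$ of size less than $\Omega$ with $\dom p\subseteq\pt(C)$ such that
\begin{itemize}
\item $p(\gamma,\xi)$ is a finite subset of $\gamma$,
\item $|\dom p\cap\pt(I_\alpha)|<\kappa_\alpha$ for all $\alpha$.
\end{itemize}
They are ordered by reverse inclusion.
\end{definition}

For $S\subseteq C$, let $p\uhr S$ be the restriction of $p$ to $\pt(S)$, and define $\PP\uhr S$ accordingly. Then $\PP\cong\PP\uhr S\times\PP\uhr(C\setminus S)$. Fix a $V$-generic filter $G$ on $\PP$. We write $G\uhr S$ for its restriction to $\PP\uhr S$, and $G(a)$ for the value of $\bigcup G$ at a point $a$. For $\gamma\in I_\alpha$, the map $\xi\mapsto G(\gamma,\xi)$ sends $\kappa_\alpha$ onto $[\gamma]^{<\omega}$, so $|\gamma|\leq\kappa_\alpha$ in $V[G\uhr\{\gamma\}]$.

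\begin{lem}\label{factor}
Let $\alpha$ be non-limit and $S\subseteq C$. Every sequence of ordinals of length less than $\kappa_{\alpha+1}$ in $V[G\uhr S]$ belongs to $V[G\uhr(S\cap C_{0,\alpha+1})]$. Its range is covered by a set in $V$ of size less than $\kappa_{\alpha+1}$.
\end{lem}

\begin{proof}
The forcing $\PP\uhr C_{0,\alpha}$ has size less than $\kappa_{\alpha+1}$, and $\PP\uhr I_\alpha$ is $\kappa_{\alpha+1}$-c.c.\ by the $\Delta$-system lemma. So $\PP\uhr(S\cap C_{0,\alpha+1})$ is $\kappa_{\alpha+1}$-c.c. The remaining factor $\PP\uhr(S\cap C_{\alpha+1,\Omega})$ is $\kappa_{\alpha+1}$-directed closed. Now apply Easton's lemma.
\end{proof}

\begin{prop}\label{cardinals}
In $V[G]$, the cardinal $\Omega$ is inaccessible, and the $\kappa_\delta$ are strong limits. Let $M$ be a transitive model of $ZF$ with $V\subseteq M\subseteq V[G]$ which contains $G\uhr\{\gamma\}$ for all $\gamma\in C$. Then $\aleph_\alpha^M=\kappa_\alpha$ for all $\alpha<\Omega$. The models $M$ and $V[G]$ agree on cofinalities below $\Omega$, and $\kappa_\alpha$ is regular in them if and only if $\alpha$ is non-limit.
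\end{prop}

\begin{proof}
Let $\theta\in I_\varepsilon$ be regular in $V$. Its cofinality in $V[G]$ is regular in $V$, so it lies in some $I_\alpha$. If $\alpha<\varepsilon$, then $\kappa_{\alpha+1}\leq\theta$, which contradicts the covering statement of Lemma \ref{factor}. Hence
\[\kappa_\varepsilon\leq\cf^{V[G]}\theta\leq\cf^M\theta\leq|\theta|^M\leq\kappa_\varepsilon.\]
Together with the collapses noted above, this gives the claims about $M$. By Lemma \ref{factor}, the sequences of ordinals of length $\kappa_\alpha$ in $V[G]$, for $\alpha$ non-limit, all lie in one extension by a forcing of size $\kappa_{\alpha+1}$. This gives the first sentence.
\end{proof}

\section{Symmetric names.}

We use Boolean-valued names over the completion $\BB$ of $\PP$, and write $G$ also for the generic ultrafilter on $\BB$.

Let $\Gamma$ be the group of all functions $\pi\in V$ on $\pt(C)$ with $\pi(\gamma,\xi)\in[\gamma]^{<\omega}$, under pointwise symmetric difference. It acts on $\PP$, and thereby on $\BB$ and on names, by
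\[\dom\pi p:=\dom p,\qquad(\pi p)(a):=p(a)\mathbin{\triangle}\pi(a).\]
For $S\subseteq C$, let $\Fix(S)$ consist of those $\pi$ with $\pi(a)=\emptyset$ for all $a\in\pt(S)$.

\begin{lem}\label{homog}
If $\Fix(S)$ fixes $b\in\BB$ and $p\leq b$, then $p\uhr S\leq b$. Consequently, a subset of $V$ which has a name fixed by $\Fix(S)$ belongs to $V[G\uhr S]$.
\end{lem}

\begin{proof}
Let $q\leq p\uhr S$. Put $\pi(a):=p(a)\mathbin{\triangle}q(a)$ on $\dom p\cap\dom q$, and $\pi(a):=\emptyset$ elsewhere. Then $\pi\in\Fix(S)$, so $\pi p\leq b$, and $\pi p$ is compatible with $q$.
\end{proof}

Define $c:\Omega\to\Omega$ by $\cf^{V[G]}\kappa_\alpha=\kappa_{c(\alpha)}$. By Lemma \ref{homog} with $S=\emptyset$, we have $c\in V$. Moreover, $c(\delta)<\delta$ for every limit $\delta$.

Now fix $\mathcal A\in V$ as in the theorem, and let $A:=\{\alpha\mid\kappa_\alpha\in\mathcal A\}$. By rule (1), $A$ is closed under $c$. Call a limit ordinal $\delta$ \emph{exceptional} if $\delta\notin A$ and $\delta+1\in A$. For such $\delta$, rule (2) says that $c(\delta)\notin A$, and that we can choose $b(\delta)<\delta$ in $V$ with
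\[\alpha\in A\quad\text{whenever } b(\delta)\leq\alpha<\delta\text{ and either $\alpha$ is non-limit or }c(\alpha)\in A.\]
We say that $S\subseteq C$ is \emph{bounded at} $\alpha$ if $S\cap I_\alpha$ is bounded below $\kappa_{\alpha+1}$, and that $S$ is \emph{thin} if it is bounded at every $\alpha$.

\begin{definition}
In $V$, let $\cI$ be the ideal on $C$ generated by
\begin{itemize}
\item the thin sets,
\item the intervals $I_\alpha$ for $\alpha\in A$,
\item the sets $C_{b(\delta),\delta}$ for exceptional $\delta$.
\end{itemize}
\end{definition}

\begin{lem}\label{ideal}
Let $S\in\cI$.
\begin{itemize}
\item[\upshape(i)] $S$ is bounded at every $\alpha\notin A$.
\item[\upshape(ii)] For every limit $\delta$, either $S$ is bounded at all sufficiently large $\alpha<\delta$, or there is an exceptional $\delta'$ with $b(\delta')<\delta\leq\delta'$.
\end{itemize}
\end{lem}

\begin{proof}
Both statements hold for each of the three kinds of generators, and they pass to finite unions and subsets.
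\end{proof}

The groups $\Fix(S)$ for $S\in\cI$ do not suffice. The thin sets provide generic objects on cofinally many intervals below every $\kappa_\delta$. These will destroy the ultrafilters on $\kappa_\delta$ for $\delta\notin A$, but they are present for $\delta\in A$ as well. We therefore introduce a second kind of subgroup,
\[\Germ(\delta):=\bigcup_{\beta<\delta}\Fix(C_{\beta,\delta}).\]
This group preserves the generic below $\kappa_\delta$ up to bounded changes, which will be enough to define ultrafilters on $\kappa_\delta$ and $\kappa_\delta^+$. At the same time, it places no restriction on automorphisms that live below a smaller cardinal, or above $\kappa_\delta$. Keeping equivalence classes of generic sets while omitting a choice of representatives is a device that goes back to \cite{Fef}; it is used at singular cardinals in \cite{GK} and \cite{FK}.

\begin{definition}
A \emph{support} is a pair $(S,F)$ such that $S\in\cI$ and $F$ is a finite set of limit ordinals in $A$. Its group is
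\[H(S,F):=\Fix(S)\cap\bigcap_{\delta\in F}\Germ(\delta).\]
A name is \emph{symmetric} if it is fixed by some $H(S,F)$. The class of hereditarily symmetric names is denoted by $HS$.
\end{definition}

The groups $H(S,F)$ are closed under finite intersections, and $\Gamma$ is abelian, so they generate a normal filter. Hence
\[V(G):=\{\dot x^G\mid\dot x\in HS\}\]
is a model of $ZF$ with $V\subseteq V(G)\subseteq V[G]$. We say that $x\in V(G)$ \emph{has support} $(S,F)$ if it has a name in $HS$ which is fixed by $H(S,F)$. For $S\in\cI$ we have $V[G\uhr S]\subseteq V(G)$.

An automorphism that lives on a single interval belongs to every $\Germ(\delta)$. Thus, for every support $(S,F)$,
\[T\subseteq I_\alpha\setminus S\quad\Longrightarrow\quad\Fix(C\setminus T)\subseteq H(S,F).\tag{$\dagger$}\]

\section{The symmetric submodel.}

Let $N:=(V_\Omega)^{V(G)}$. Since $\Omega$ is inaccessible in $V[G]$, this is a model of $ZF$. Singletons are thin, so Proposition \ref{cardinals} applies to $V(G)$. Hence $N$ has the cardinals and cofinalities of $V[G]$, its successor cardinals are regular, and its limit cardinals are strong limits. As $\kappa_{\delta+1}=(\kappa_\delta^+)^V$, it satisfies $(\ast)$. The models $N$ and $V(G)$ have the same ultrafilters on ordinals below $\Omega$, so from now on we work with $V(G)$.

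We need three lemmas about its sets of ordinals. The first is standard (compare \cite{Grig}).

\begin{lem}\label{inner}
Let $U\in V(G)$ be a family of subsets of an ordinal, with support $(S,F)$. There is a model $W\vDash ZFC$ with $V\subseteq W\subseteq V(G)$ such that $U\cap W\in W$, and every member of $W$ has support $(S,F)$.
\end{lem}

\begin{proof}
The elements of $\BB$ fixed by $H:=H(S,F)$ form a complete subalgebra $\BB_H$. Let $W:=V[G\cap\BB_H]$. Every $\BB_H$-name $\dot x$ is hereditarily fixed by $H$. If $\dot U$ is a name for $U$ fixed by $H$, then $\|\dot x\in\dot U\|\in\BB_H$. So $U\cap W$ has a $\BB_H$-name.
\end{proof}

Let $\varepsilon<\alpha$ be non-limit ordinals. The forcing $\PP\uhr C_{\varepsilon+1,\alpha+1}$ is $\kappa_{\varepsilon+1}$-directed closed. In its extension, $\kappa_{\varepsilon+1}$ is therefore supercompact, and $\kappa_\alpha$ is regular. Choose in $V$, simultaneously for all such pairs, a $\PP\uhr C_{\varepsilon+1,\alpha+1}$-name $\dot U_{\varepsilon,\alpha}$ for a $\kappa_{\varepsilon+1}$-complete uniform ultrafilter on $\kappa_\alpha$. Let $U_{\varepsilon,\alpha}$ be its value. This set need not belong to $V(G)$.

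\begin{lem}\label{measure}
Let $X\in V(G)$ be a subset of $\kappa_\alpha$ with support $(S,F)$, where $S$ is bounded at $\varepsilon$. Then $X$ or $\kappa_\alpha\setminus X$ includes a member of $U_{\varepsilon,\alpha}$.
\end{lem}

\begin{proof}
Let $L:=C_{0,\varepsilon}\cup(S\cap I_\varepsilon)$. By $(\dagger)$ and Lemma \ref{homog}, we have $X\in V[G\uhr(L\cup C_{\varepsilon+1,\Omega})]$. By Lemma \ref{factor}, it follows that
\[X\in V[G\uhr C_{\varepsilon+1,\alpha+1}][G\uhr L].\]
Since $|\PP\uhr L|<\kappa_{\varepsilon+1}$, the L\'evy--Solovay argument (\cite{LS}) shows that $U_{\varepsilon,\alpha}$ generates an ultrafilter in this model.
\end{proof}

The third lemma says that a short set may be defined from the entire upper part of $G$ and still be symmetric.

\begin{lem}\label{short}
Let $(S,F)$ be a support such that $S$ is bounded at the non-limit ordinal $\varepsilon$. Let $E\in V$ have size less than $\kappa_{\varepsilon+1}$. If $\dot Y$ is a name for a subset of $E$ which is fixed by $H(S,F)\cap\Fix(C_{\varepsilon+1,\Omega})$, then $\dot Y^G\in V(G)$.
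\end{lem}

\begin{proof}
Let $L$ be as in the previous proof, and put
\[R:=\{(e,p)\in E\times(\PP\uhr L)\mid\exists\,q\in G\uhr C_{\varepsilon+1,\Omega}\ \ p\cup q\Vdash\check e\in\dot Y\}.\]
This set lies in $V[G\uhr C_{\varepsilon+1,\Omega}]$, and $|E\times(\PP\uhr L)|<\kappa_{\varepsilon+1}$. So $R\in V$ by closure. By $(\dagger)$, the name $\dot Y$ is fixed by $\Fix(L\cup C_{\varepsilon+1,\Omega})$. Lemma \ref{homog} gives
\[\dot Y^G=\{e\mid\exists\,p\in G\ (e,p)\in R\}.\]
Thus $R$ provides another name for $\dot Y^G$, and it remains to see that this name is fixed by every $\pi\in H(S,F)$. Let $\pi'$ agree with $\pi$ on $\pt(L)$ and be $\emptyset$ elsewhere. Then $\pi'\in H(S,F)\cap\Fix(C_{\varepsilon+1,\Omega})$, and $\pi'(p\cup q)=\pi p\cup q$ for $p$, $q$ as above. Hence $(e,p)\in R$ implies $(e,\pi p)\in R$.
\end{proof}

\section{$\boldsymbol{\forall\alpha<\Omega\ (\kappa_\alpha\in\cU^N\leftrightarrow\alpha\in A)}$}

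We begin by constructing the required ultrafilters.

\begin{prop}\label{exist}
If $\alpha\in A$, then $\kappa_\alpha$ carries a uniform ultrafilter in $V(G)$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. Let $\beta\leq\alpha$ be least such that $K:=C_{\beta,\alpha+1}\in\cI$; it exists because $I_\alpha\in\cI$. Let $J$ consist of $\beta$ and all non-limit ordinals in $[\beta,\alpha]$. We will find in $V(G)$ a sequence $(U^\iota\mid\iota\in J)$ such that $U^\iota$ is a uniform ultrafilter on $\kappa_\iota$.

This suffices. If $\alpha\notin J$, then $\alpha$ is a limit and $J$ is cofinal in $\alpha$. Since $c(\alpha)\in A\cap\alpha$, the induction hypothesis and Lemma \ref{sum} then give a uniform ultrafilter on $\kappa_\alpha$.

\medskip\noindent\emph{Case 1: $\beta=0$.} Choose the sequence in $V[G\uhr K]$, which is a model of $ZFC$ included in $V(G)$. By Lemma \ref{factor}, this model contains all subsets of $\kappa_\iota$ in $V[G]$, for every $\iota\in J$.

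\medskip\noindent\emph{Case 2: $\beta=\varepsilon+1$.} By minimality, $I_\varepsilon\notin\cI$. So $\varepsilon$ is non-limit and $\varepsilon\notin A$. The sequence $(U_{\varepsilon,\iota}\mid\iota\in J)$ lies in $V[G\uhr K]\subseteq V(G)$. By Lemmas \ref{ideal}(i) and \ref{measure}, its members generate uniform ultrafilters $U^\iota$ in $V(G)$.

\medskip\noindent\emph{Case 3: $\beta$ is a limit.} By minimality, there is no exceptional $\delta'$ with $b(\delta')<\beta\leq\delta'$. This has two consequences. First, by Lemma \ref{ideal}(ii), every $S\in\cI$ is bounded at all sufficiently large $\varepsilon<\beta$. Second, $\beta\in A$. This is clear if $\beta=\alpha$. Otherwise $I_{\beta+1}\subseteq K$, so $\beta+1\in A$ by Lemma \ref{ideal}(i), and $\beta$ is not exceptional.

Choose in $V$ a cofinal set $E\subseteq\beta$ of successor ordinals with $|E|<\kappa_\beta$. The cofinality of $\beta$ in $V(G)$ is $\kappa_{c(\beta)}$, and $c(\beta)\in A\cap\beta$. By the induction hypothesis, $V(G)$ therefore has an ultrafilter $D$ on $E$ which contains all final segments. For $\varepsilon\in E$ and $\iota\in J$, let
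\[U^\iota_\varepsilon:=\begin{cases}U_{\varepsilon,\varepsilon+1}&\text{if }\iota=\beta,\\ U_{\varepsilon,\iota}&\text{if }\iota>\beta.\end{cases}\]
Its name $\dot U^\iota_\varepsilon$ is fixed by $\Fix(C_{\varepsilon+1,\alpha+1})$. For $X\subseteq\kappa_\iota$ in $V(G)$, define in $V[G]$
\[Y_\iota(X):=\{\varepsilon\in E\mid X\text{ includes a member of }U^\iota_\varepsilon\}.\]
By Lemma \ref{measure}, applied to $X\cap\kappa_{\varepsilon+1}$ if $\iota=\beta$, all sufficiently large $\varepsilon\in E$ belong to $Y_\iota(X)$ or to $Y_\iota(\kappa_\iota\setminus X)$. Also, $Y_\iota$ preserves intersections and $Y_\iota(\emptyset)=\emptyset$. So $Y_\iota$ is a Boolean homomorphism modulo bounded subsets of $E$. If $|X|<\kappa_\iota$, then $Y_\iota(X)$ is bounded.

Next, some final segment of $Y_\iota(X)$ belongs to $V(G)$. Indeed, let $(S,F)$ be a support of $X$, and take $\varepsilon\in E$ such that $|E|<\kappa_{\varepsilon+1}$ and $S$ is bounded at $\varepsilon$. The canonical name for $Y_\iota(X)\setminus\varepsilon$ is fixed by $H(S,F)\cap\Fix(C_{\varepsilon+1,\Omega})$, so Lemma \ref{short} applies.

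Let $Q$ be the set of all triples $(\iota,X,Y)\in V(G)$ such that $\iota\in J$, $X\subseteq\kappa_\iota$, $Y\subseteq E$, and $Y\mathbin{\triangle}Y_\iota(X)$ is bounded in $\beta$. We claim that $Q\in V(G)$. Let $\dot X$ and $\dot Y$ range over the symmetric names with domains $\{\check\xi\mid\xi<\kappa_\iota\}$ and $\{\check\varepsilon\mid\varepsilon\in E\}$, respectively. We obtain a name $\dot Q$ for $Q$ by giving the canonical name for $(\check\iota,\dot X,\dot Y)$ the Boolean value of the statement
\[\text{for all sufficiently large }\varepsilon\in\check E:\quad\varepsilon\in\dot Y\leftrightarrow\dot X\text{ includes a member of }\dot U^\iota_\varepsilon.\]
Since $\beta\in A$, the pair $(K,\{\beta\})$ is a support. Every $\pi\in H(K,\{\beta\})$ belongs to $\Fix(C_{\varepsilon_0,\alpha+1})$ for some $\varepsilon_0<\beta$, and so fixes $\dot U^\iota_\varepsilon$ for all $\varepsilon\geq\varepsilon_0$. The displayed statement does not depend on the remaining $\varepsilon$. Hence $\pi$ sends the value for $(\iota,\dot X,\dot Y)$ to the value for $(\iota,\pi\dot X,\pi\dot Y)$. This means that $\pi\dot Q=\dot Q$, so $\dot Q\in HS$.

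We can now define in $V(G)$
\[U^\iota:=\{X\subseteq\kappa_\iota\mid\exists\,Y\in D\ \ (\iota,X,Y)\in Q\}.\]
By the preceding paragraphs, $(U^\iota\mid\iota\in J)$ is a sequence of uniform ultrafilters.
\end{proof}

For the converse, we use a version of Feferman's argument (\cite{Fef}, see also \cite{HK}).

\begin{lem}\label{flip}
Let $(S,F)$ be a support, and let $T\in V$ be a subset of $C$ with $\Fix(C\setminus T)\subseteq H(S,F)$. In $V(G)$, let $U$ be an ultrafilter on an ordinal, and let $f:B\to\pt(T)$ with $B\in U$. If $U$ and $f$ have support $(S,F)$, then $f^{-1}[\dom q]\in U$ for some $q\in\PP$.
\end{lem}

\begin{proof}
Assume not. Take names $\dot U,\dot f\in HS$ fixed by $H(S,F)$. We will only apply the lemma to thin $T$, but in any case it suffices to treat the set
\[Z:=\{x\in B\mid0\in G(f(x))\}\]
as a member of $V(G)$; we therefore add the standing assumption that $T$ is thin. The canonical name $\dot Z$ for $Z$ is then fixed by $H(S\cup T,F)$, so $\dot Z\in HS$.

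Let $p\in G$ decide $\dot Z\in\dot U$, force the hypotheses on $\dot U$ and $\dot f$, and force that $\dot f^{-1}[\dom q]\notin\dot U$ for all $q\in\check\PP$. Put $\pi(a):=\{0\}$ for $a\in\pt(T)\setminus\dom p$, and $\pi(a):=\emptyset$ elsewhere. Then $\pi$ fixes $p$, $\dot U$ and $\dot f$. So $p$ forces $\dot Z\in\dot U\leftrightarrow\pi\dot Z\in\dot U$. But $p$ also forces
\[\dot Z\mathbin{\triangle}\pi\dot Z=\dom\dot f\setminus\dot f^{-1}[\dom p]\in\dot U,\]
which is impossible for an ultrafilter.
\end{proof}

Thus Lemma \ref{flip} is asserted, and will be used, for thin sets $T$ only.

\begin{prop}\label{nonexist}
If $\alpha\notin A$, then $\kappa_\alpha$ carries no uniform ultrafilter in $V(G)$.
\end{prop}

\begin{proof}
Suppose that $U\in V(G)$ is a uniform ultrafilter on $\kappa_\alpha$ with support $(S,F)$.

First let $\alpha$ be non-limit. By Lemma \ref{ideal}(i), there is $\gamma\in I_\alpha\setminus S$. Let $T:=\{\gamma\}$, and $f(x):=(\gamma,x)$ for $x<\kappa_\alpha$. Every set $f^{-1}[\dom q]$ has size less than $\kappa_\alpha$. In view of $(\dagger)$, this contradicts Lemma \ref{flip}.

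Now let $\alpha=\delta$ be a limit. By Lemma \ref{sum} and the case just treated, $c(\delta)\in A$. There is no exceptional $\delta'$ with $b(\delta')<\delta\leq\delta'$: the case $\delta=\delta'$ would give $c(\delta)\notin A$, and the case $\delta<\delta'$ would give $\delta\in A$. Moreover, $\delta\notin F$. By Lemma \ref{ideal}(ii), we can fix a successor ordinal $\beta<\delta$ such that $S$ is bounded at all $\varepsilon\in[\beta,\delta)$ and $F\cap[\beta,\delta]=\emptyset$. It follows that
\[T\subseteq C_{\beta,\delta}\setminus S\quad\Longrightarrow\quad\Fix(C\setminus T)\subseteq H(S,F).\tag{$\ddagger$}\]

Take $W$ as in Lemma \ref{inner}. In $W$, let $\lambda\geq\kappa_\beta$ be the least cardinal for which there is $r:\kappa_\delta\to\lambda$ such that $r_*(U\cap W)$ is uniform on $\lambda$. Then $\lambda\leq\kappa_\delta$. Let $U':=r_*U$, computed in $V(G)$. It has support $(S,F)$, and $U'\cap W\in W$.

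In $W$, every function on $\lambda$ with fewer than $\lambda$ values takes fewer than $\kappa_\beta$ values on a set in $U'\cap W$. For let $\sigma$ be the least number of values that it takes on such a set. If $\sigma\geq\kappa_\beta$, then the function induces a uniform ultrafilter on $\sigma<\lambda$, against the choice of $\lambda$.

Suppose that $\lambda\in I_\varepsilon$ for some $\varepsilon$, so that $\varepsilon\in[\beta,\delta)$. Pick $\gamma\in I_\varepsilon\setminus S$ with $\gamma\geq\lambda$, and let $f(x):=(\gamma,x)$ for $x<\lambda$. The sets $f^{-1}[\dom q]$ belong to $V$ and have size less than $\kappa_\varepsilon\leq\lambda$ there, so they are not in $U'$. This contradicts Lemma \ref{flip} for $T=\{\gamma\}$.

Hence $\lambda=\kappa_{\bar\delta}$ for some limit $\bar\delta\in(\beta,\delta]$. By Proposition \ref{cardinals}, $\lambda$ is a singular strong limit in $W$. Apply Lemma \ref{structure} in $W$ to $U'\cap W$ and $\nu:=\kappa_\beta$, and obtain $B$, $\varphi$, $t$ and $g$. By part (ii) of that lemma, we may shrink $B$ so that $t(\varphi(x))>\kappa_\beta$ for all $x\in B$. Each $t(\xi)$ is regular in $V$, so for $\xi\in\varphi[B]$ there is a non-limit $\varepsilon(\xi)\in[\beta,\bar\delta)$ with $t(\xi)\in I_{\varepsilon(\xi)}$.

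By Lemma \ref{factor}, the range of $t$ is covered by a set $R\in V$ of size less than $\kappa_{\beta+1}$. So in $V$ we can choose, for each non-limit $\varepsilon\in[\beta,\bar\delta)$, an ordinal $\gamma_\varepsilon\in I_\varepsilon\setminus S$ above all members of $R\cap I_\varepsilon$. The set $T$ of these ordinals is thin, and $(\ddagger)$ applies to it. Define $f:B\to\pt(T)$ by
\[f(x):=\big(\gamma_{\varepsilon(\varphi(x))},\,g(x)\big).\]
Then $f\in W$, so $f$ has support $(S,F)$.

Consider any $q\in\PP$. For $\xi\in\varphi[B]$, let
\[h(\xi):=\sup\{\zeta<t(\xi)\mid(\gamma_{\varepsilon(\xi)},\zeta)\in\dom q\},\]
and let $h(\xi):=0$ otherwise. Then $h\in W$. The supremum is taken over fewer than $\kappa_{\varepsilon(\xi)}\leq t(\xi)$ ordinals, and $t(\xi)$ is regular in $W$, so $h(\xi)<t(\xi)$. By Lemma \ref{structure}(i),
\[f^{-1}[\dom q]\subseteq\{x\in B\mid g(x)\leq h(\varphi(x))\}\notin U'.\]
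Since $q$ was arbitrary, this contradicts Lemma \ref{flip} once more.
\end{proof}

Propositions \ref{exist} and \ref{nonexist} show that $\cU^N=\mathcal A$, which completes the proof of the theorem.

\section{Discussion and Remarks}

Supercompactness was used only for the ultrafilters $U_{\varepsilon,\alpha}$, and these do not occur in Case 1 of Proposition \ref{exist}. This allows us to answer the question of \cite{Usuba} quoted in the introduction without large cardinals.

\begin{prop}
If $ZF$ is consistent, then so is $ZF$ together with the statement that $\aleph_\omega$ is a strong limit and the least aleph not in $\cU$.
\end{prop}

\begin{proof}
Let $V\vDash ZFC+GCH$. Put $\kappa_\alpha:=\aleph_\alpha$ for $\alpha\leq\omega$ and $C:=C_{0,\omega}$, and define $\PP$ as before, without the bound $\Omega$. Let $A:=\{n\mid n<\omega\}$. Then $\cI$ is generated by the thin sets and the intervals $I_n$, and all supports have $F=\emptyset$.

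By $GCH$, the forcing $\PP\uhr C_{0,n+1}$ has size $\aleph_{n+1}$ and is $\aleph_{n+1}$-c.c. So Lemma \ref{factor} holds, the $\aleph_n$ are preserved, and $\aleph_\omega$ is a strong limit in $V[G]$, hence also in $V(G)$. Case 1 of Proposition \ref{exist} gives a uniform ultrafilter on each $\aleph_n$ in $V(G)$. Lemmas \ref{inner} and \ref{flip} hold unchanged, and the proof of Proposition \ref{nonexist} for $\delta=\omega$ uses nothing else about the forcing.
\end{proof}

Usuba also asks whether $\aleph_\omega$ can be the only aleph outside $\cU$. By Proposition \ref{necessary}, this is impossible under $(\ast)$. We do not settle the question in general. Some such hypothesis is needed for rule (2), since that rule fails in the model of \cite{Usuba} in which $\aleph_{\omega+1}$ is the least member of $\cU$. It remains open whether (1) is the only restriction once successors of singular cardinals may be inaccessible in all inner models of choice.

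Our models have no regular uncountable limit cardinals, so part (b) says nothing about the spectrum at such cardinals. Finally, some large cardinal assumption is necessary for part (b) by \cite{Usuba}, but we do not know its exact consistency strength.

\end{document}
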